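\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hb}{\widehat{\mathfrak{b}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\lat}{\mathfrak{l}}
\newcommand{\GG}{\mathfrak{G}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
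\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{Rigidity of maximal compact subalgebras\\ and of lattices in Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a symmetrizable Kac--Moody algebra $\g$ of indefinite type is determined by its maximal compact subalgebra $\kk$: every isomorphism between two such subalgebras extends to the ambient algebras. This solves the isomorphism problem for $\kk$ and describes its automorphisms. We deduce it from an analogue of Mostow rigidity for lattices in Kac--Moody algebras, by which even a subalgebra of finite codimension in $\kk$, such as the kernel of a generalized spin representation, determines the Dynkin diagram. We also solve the isomorphism problem for the fixed point subalgebras of all involutions of the second kind.
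\end{abstract}

\section{Introduction}

The maximal compact subalgebra $\kk$ of the Kac--Moody algebra of type $E_{10}$ has been studied intensively since it was found to act on the fermions of eleven-dimensional supergravity \cite{DKN}, \cite{dBHP}. Hainke, K\"ohl and Levy \cite{HKL} constructed generalized spin representations of $\kk$ in every symmetrizable type, and further finite-dimensional representations are studied in \cite{KKLN}, \cite{LK}. All this work starts from the Berman generators or from the ambient algebra $\g$. Much less is known about $\kk$ as an abstract Lie algebra, because it is not graded by the roots and is not simple.

In particular, it is not clear that $\kk$ remembers where it came from. In finite type it does not. The maximal compact subalgebras of types $E_8$ and $A_{15}$ are both $\mathfrak{so}(16)$, and the standard generalized spin representation is the vector representation for the first diagram and the spin representation for the second (cf.\ the appendix of \cite{HKL}).

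\medskip
In this article we prove that nothing of this sort happens in indefinite type. By \emph{indefinite} we always mean indecomposable, symmetrizable and of indefinite type. The remaining terminology is explained in Section~\ref{prelim}.

\begin{mainthm}\label{thmA}
Let $\g$, $\g'$ be split Kac--Moody algebras of indefinite type over a field of characteristic $0$, with maximal compact subalgebras $\kk$, $\kk'$. Every isomorphism $\kk\to\kk'$ extends to a unique isomorphism $\g\to\g'$ of the first kind, and this extension intertwines the Cartan--Chevalley involutions. In particular, $\kk\cong\kk'$ if and only if the generalized Cartan matrices agree up to renumbering.
\end{mainthm}

Over $\RR$ it follows that the Berman generators are unique up to conjugation, signs and order, that the notion of a generalized spin representation depends only on the abstract Lie algebra, and that every automorphism of $\kk(E_{10})$ is inner (Corollary~\ref{aut}).

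The main property of $\kk$ that we use is that it is a \emph{lattice}: up to finite-dimensional errors, it is a complement to a Borel subalgebra. Other lattices are the positive part $\n$ of $\g$, the fixed point subalgebras of involutions of the second kind, and all their subalgebras of finite codimension. Each lattice has an integer covolume. Our central result is the following counterpart of Mostow's theorem \cite{Mostow}.

\begin{mainthm}\label{thmB}
Let $\g$, $\g'$ be complex Kac--Moody algebras of indefinite type, and let $\varphi:\lat\to\lat'$ be an isomorphism of abstract Lie algebras between lattices in their completions. Then $\vol\lat=\vol\lat'$, and there is an isomorphism $\Psi:\g\to\g'$, extending to the completions, such that $x$ and $\Psi^{-1}\varphi(x)$ have the same leading term for every non-zero $x\in\lat$.
\end{mainthm}

Thus the kernel of any finite-dimensional representation of $\kk$ determines both the diagram and the dimension of the image (Corollary~\ref{comm}). For general lattices $\varphi$ itself need not extend (Example~\ref{exotic}). Theorem~\ref{thmB} also settles the isomorphism problem for the involutory subalgebras of Berman \cite{Berman} in indefinite type.

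\begin{mainthm}\label{thmC}
Let $\theta$, $\theta'$ be involutions of the second kind of complex Kac--Moody algebras $\g$, $\g'$ of indefinite type. Then $\Fix\theta\cong\Fix\theta'$ if and only if there is an isomorphism $\g\to\g'$ that carries $\theta$ to $\theta'$.
\end{mainthm}

The key observation is that, if $\lat$ is a lattice in two algebras, the degree filtration that it inherits from the first extends to a filtration of the second (Proposition~\ref{filtration}). A computation of derivations shows that the part of degree $\leq 0$ is pro-solvable, so it lies in a Borel subalgebra. This gives an inequality between the two covolumes. By symmetry it is an equality, and the case of equality is Theorem~\ref{thmB}.

\medskip
The isomorphism problem for $\g$ itself was solved by Peterson and Kac \cite{PK}, whose description of the flag variety we use. Morita and Zhao \cite{MZ} determined the automorphisms and derivations of $\n$. This is the closest earlier result known to us, and it essentially contains the case $N=1$ of Proposition~\ref{der}. Our proof of that case uses the $\mathfrak{sl}_2$-argument familiar from proofs of Bott's theorem (cf.\ \cite{Demazure}), and our filtration is of the kind introduced by Weisfeiler \cite{Weisfeiler}. For groups, isomorphism problems have been solved for split Kac--Moody groups and complex unitary forms \cite{Caprace}, \cite{CM}, for unitary forms over finite fields \cite{GM}, and for almost split groups \cite{Hainke}. Those proofs rest on actions on buildings, and we do not use them. We do not treat affine type, where Proposition~\ref{der} is false.

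\section{Preliminaries}\label{prelim}

Our general reference is \cite{Kac}. The ground field is $\CC$ unless stated otherwise. Objects attached to a second Kac--Moody algebra $\g'$ carry a prime.

\subsection{Kac--Moody algebras}

Let $A=(a_{ij})$ be an $n\times n$ generalized Cartan matrix of indefinite type. We denote by $\g$ the quotient of the algebra $\g(A)$ of \cite{Kac} by its centre. For invertible $A$ this is $\g(A)$ itself, and in general passing to the quotient does not change the maximal compact subalgebra. The algebra $\g$ is generated by the Cartan subalgebra $\h$ and the Chevalley generators $e_i$, $f_i$. The simple roots $\alpha_i$ form a basis of $\h^*$, and $h_i:=[e_i,f_i]$ satisfies $\alpha_j(h_i)=a_{ij}$. Every non-zero ideal of $\g$ contains all $e_i$ and $f_i$ \cite[Prop.~1.7]{Kac}. If $Q_+$ denotes the set of non-negative integral combinations of the simple roots, then by \cite[Thm.~4.3]{Kac}
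\begin{equation}\label{ind}
\text{for each } \mu\in Q_+\setminus\{0\} \text{ there is an } i \text{ with } \mu(h_i)<0 .
\end{equation}

Let $\rho^\vee\in\h$ be given by $\alpha_i(\rho^\vee)=1$ for all $i$. Its eigenspaces define the principal grading $\g=\bigoplus_{d\in\ZZ}\g_d$. We put
$$\n:=\g_{\geq1},\qquad \bb:=\g_{\leq0},\qquad \bb_+:=\g_{\geq0}.$$
Let $G\leq\Aut\g$ be generated by the exponentials of the real root vectors, let $U_-$ be generated by those of the negative ones, and let $W$ be the Weyl group. We need two facts from \cite{PK}.

\begin{enumerate}
\item[(PK1)] Every $G$-conjugate of $\bb_+$ has the form $uw\bb_+$ with $u\in U_-$ and $w\in W$ (Birkhoff decomposition).
\item[(PK2)] Let $L$ be an irreducible integrable lowest weight module of $\g(A)$ with regular lowest weight, let $v$ be a lowest weight vector, and let $L_2\subseteq L\otimes L$ be the submodule generated by $v\otimes v$. If $0\neq u\in L$ satisfies $u\otimes u\in L_2$, then the line $\CC u$ lies in the orbit of $\CC v$ under the Kac--Moody group \cite[Thm.~1]{PK}. Hence its stabilizer in $\g$ is a $G$-conjugate of $\bb$.
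\end{enumerate}

An isomorphism $\Psi:\g\to\g'$ is \textbf{of the first kind} if $\Psi\bb\cap\bb'$ has finite codimension in both $\Psi\bb$ and $\bb'$. Graded isomorphisms and elements of $G$ are examples.

\subsection{Involutory subalgebras}\label{inv}

Over a field $k$ of characteristic $0$ and for $\epsilon\in(k^\times)^n$, let $\omega_\epsilon$ be the involution with $\omega_\epsilon|_\h=-1$ and $\omega_\epsilon(e_i)=-\epsilon_if_i$. For $\epsilon=(1,\dots,1)$ this is the \textbf{Cartan--Chevalley involution} $\omega$, and $\kk:=\Fix\omega$ is the \textbf{maximal compact subalgebra}. It is generated by the \textbf{Berman generators} $X_i=e_i-f_i$, which satisfy
\begin{equation}\label{berman}
P_{-a_{ij}}(\ad X_i)(X_j)=0\quad (i\neq j),\qquad\text{where}\quad P_m(t)=\prod_{l=0}^m\bigl(t-\sqrt{-1}\,(m-2l)\bigr);
\end{equation}
see \cite{Berman} and \cite[Thm.~1.8]{HKL}. Over $\CC$ each $\omega_\epsilon$ is conjugate to $\omega$ under the torus that rescales the Chevalley generators. We shall prove Theorem~\ref{thmA} for all the algebras $\Fix\omega_\epsilon$, so that real forms of other signatures are included.

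An involution $\theta$ of $\g$ is \textbf{of the second kind} if $\theta\bb$ is $G$-conjugate to $\bb_+$. For a subdiagram $X$ of finite type let $\g_X$ be the semisimple subalgebra it defines and let $\n_X^-:=\g_X\cap\g_{<0}$. We call $\theta$ \textbf{standard of type $X$} if it preserves $\h$, fixes $\g_X$ pointwise, and sends each positive root not supported in $X$ to a negative root. For example, $\omega$ is standard of type $\emptyset$. By Kac and Wang \cite{KW} (see also \cite[Thm.~2.7]{Kolb}), every involution of the second kind is conjugate in $\Aut\g$ to a standard one. For a standard involution one has
\begin{equation}\label{iwasawa}
\Fix\theta+\bb=\g,\qquad \Fix\theta\cap\bb=\h^\theta\oplus\n_X^-.
\end{equation}

\subsection{Lattices}

The \textbf{completion} of $\g$ is $\hg:=\bigoplus_{d>0}\g_d\oplus\prod_{d\leq0}\g_d$, and we write $\hb:=\hg_{\leq0}$. A non-zero $x\in\hg$ has a highest non-zero homogeneous component, its \textbf{leading term}, whose degree is the degree of $x$. A subspace of $\hg$ is \textbf{open} if it contains some $\hg_{\leq m}$ and \textbf{bounded} if it is contained in some $\hg_{\leq m}$. Open bounded subspaces are linearly compact.

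\begin{definition}
A subalgebra $\lat\leq\hg$ is a \textbf{lattice} if $\lat\cap\hb$ has finite dimension and $\lat+\hb$ has finite codimension in $\hg$. For an open bounded subspace $C$ put
$$\vol_C\lat:=\codim(\lat+C)-\dim(\lat\cap C).$$
The \textbf{covolume} of $\lat$ is $\vol\lat:=\vol_{\hb}\lat$.
\end{definition}

By \eqref{iwasawa} the fixed point subalgebra of a standard involution is a lattice, and $\vol\kk=0$. For open bounded subspaces $C\subseteq D$ one has
\begin{equation}\label{index}
\vol_C\lat=\vol_D\lat+\dim D/C .
\end{equation}
The automorphisms $\exp(t\ad e_i)$ and $\exp(t\ad f_i)$ extend continuously to $\hg$ and stabilize $\hb+\CC e_i$. Therefore $G$ acts on $\hg$ and preserves covolumes.

Put $\lat_{\leq d}:=\lat\cap\hg_{\leq d}$, a finite-dimensional space. The leading terms of the elements of $\lat$ span a graded subalgebra $\gr\lat=\bigoplus_d\gr_d\lat$ of $\g$, and
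\begin{equation}\label{volume}
\vol\lat=\sum_{d>0}\dim(\g_d/\gr_d\lat)-\dim\lat_{\leq0}.
\end{equation}
In particular, $\gr\lat$ contains $\g_{\geq N}$ for large $N$.

\section{Some algebraic properties of the subalgebras $\g_{\geq N}$}

Throughout this section $N\geq1$.

\subsection{Centralizers and finiteness}

\begin{lemma}\label{cent}
\begin{enumerate}
\item The centralizer of $\g_{\geq N}$ in $\g$ is zero.
\item If $\lat$ is a lattice and $z\in\hg$ is such that $[z,\lat]$ is bounded, then $z=0$. In particular, $\hg$ has no non-zero bounded ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y$ centralizes $\g_{\geq N}$ and $z\in\g_d$, then $[z,y]$ centralizes $\g_{\geq N+|d|}$. Hence the union of these centralizers over all $N$ is an ideal. If it were non-zero, it would contain every $h_i$, and all roots of large height would vanish on all $h_i$. This is impossible, as there are infinitely many positive real roots.

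(b) If $z\neq0$, its leading term commutes with $\g_e$ for all large $e$, contrary to (a). For the last assertion take $\lat=\n$.
\end{proof}

\begin{lemma}\label{finite}
\begin{enumerate}
\item Let $M$ be a finitely generated module of $\n/\g_{\geq N}$ on which each $e_i$ acts locally nilpotently. Then $\dim M<\infty$.
\item The Lie algebra $\g_{\geq N}$ is finitely generated.
\item In the module $L$ of {\rm(PK2)}, the subspace annihilated by $\g_{\leq-N}$ has finite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operators $\exp(te_j)$ are defined on $M$. So all conjugates of the $e_i$ under the group generated by the $\exp(t\ad e_j)$ act locally nilpotently on $M$. Their span is stable under each $\ad e_j$, hence equals $\n/\g_{\geq N}$. Choose a basis of this finite-dimensional algebra among these conjugates and apply the Poincar\'e--Birkhoff--Witt theorem.

(b) The module $\g_{\geq N}/[\g_{\geq N},\g_{\geq N}]$ is generated by the image of $\g_N$, so (a) applies.

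(c) The contravariant form identifies this subspace with the graded dual of the cyclic module $L/\g_{\geq N}L$, to which (a) applies.
\end{proof}

\subsection{Derivations}

\begin{proposition}\label{der}
Every derivation $D:\g_{\geq N}\to\g$ that is homogeneous of degree $d\geq0$ is the restriction of $\ad y$ for a unique $y\in\g_d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cent}(a), an element $y\in\g$ with $D=\ad y$ is unique and has degree $d$. So we only need to show that $D$ is inner.

First let $N=1$. We may assume that $D\neq0$ is a weight vector for $\h$, of weight $\mu$. If $\mu=0$, then $De_i\in\CC e_i$ for all $i$, so $D\in\ad\h$. Let $\mu\neq0$. We claim that $\mu(h_i)<0$ for some $i$. Choose $j$ with $De_j\neq0$. Since $d\geq0$, the weight $\mu+\alpha_j$ is a positive root. If $\mu\in Q_+$, the claim is \eqref{ind}. Otherwise $\alpha_j$ has coefficient $-1$ in $\mu$ and the other coefficients are non-negative, so $\mu(h_j)\leq-2$.

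Fix such an $i$, and let $\mathfrak u$ be the sum of the positive root spaces other than $\CC e_i$. This ideal of $\n$ is stable under $\mathfrak{sl}_2=\langle e_i,f_i\rangle$, and it is generated by the finite-dimensional $\mathfrak{sl}_2$-module $V$ spanned by the $(\ad e_i)^me_j$ with $j\neq i$. The derivations $\mathfrak u\to\g$ thus form a submodule of the locally finite $\mathfrak{sl}_2$-module $\Hom(V,\g)$, and $H^1(\mathfrak u,\g)$ is locally finite as well. For $x\in\mathfrak u$,
$$(e_i\cdot D)(x)=[e_i,Dx]-D[e_i,x]=-[De_i,x].$$
So the class of $D|_{\mathfrak u}$ is annihilated by $e_i$ and has negative $h_i$-weight. It is therefore zero. After subtracting an inner derivation, $D$ vanishes on $\mathfrak u$. Then $De_i$ centralizes $\mathfrak u\supseteq\g_{\geq2}$, and $D=0$ by Lemma~\ref{cent}(a).

Now let $N$ be arbitrary. The algebra $\n/\g_{\geq N}$ acts on $H^1(\g_{\geq N},\g)$. Each $e_i$ acts locally nilpotently: for any derivation $D$ and any $x$, the element
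$$(e_i^m\cdot D)(x)=\sum_{b=0}^m(-1)^b\binom mb(\ad e_i)^{m-b}D\bigl((\ad e_i)^bx\bigr)$$
vanishes for large $m$, and $\g_{\geq N}$ is finitely generated. Suppose that the class of $D$ is non-zero. By Lemma~\ref{finite}(a) it generates a finite-dimensional graded submodule. Passing to the top degree of this submodule, we may assume that the class of $D$ is $\n$-invariant. Then for each $x\in\n$ there is an element $\widetilde Dx\in\g$ with
$$D[x,z]=[\widetilde Dx,z]+[x,Dz]\qquad\text{for all }z\in\g_{\geq N}.$$
It is unique by Lemma~\ref{cent}(a), and uniqueness shows that $\widetilde D:\n\to\g$ is a homogeneous derivation extending $D$. By the case $N=1$ it is inner, a contradiction.
\end{proof}

\section{Rigidity of lattices}\label{rigidity}

Let $\varphi:\lat\to\lat'$ be as in Theorem~\ref{thmB}. We use $\varphi$ to regard $\lat$ as a lattice in both $\hg$ and $\hg'$, with covolumes $\vol\lat$ and $\vol'\lat$. The symbols $\lat_{\leq d}$ and $\gr\lat$ refer to the degree in $\hg$, whereas the words \emph{open} and \emph{bounded} refer to $\hg'$.

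\subsection{Extending the filtration}

Fix an open bounded subspace $C\subseteq\hg'$ with $\lat+C=\hg'$, and put
$$E_d:=C+\lat_{\leq d}.$$
Each $E_d$ is open and bounded, and every bounded subspace lies in some $E_d$.

\begin{lemma}\label{bounded}
There is an $r\geq1$ such that for all $e\geq r$ and $d\geq1$
$$E_e\cap\lat=\lat_{\leq e},\qquad \gr_e\lat=\g_e,\qquad [\lat_{\leq d},E_e]\subseteq E_{d+e}.$$
\end{lemma}

\begin{proof}
The first two conditions hold for large $e$, because $\lat\cap C$ has finite dimension and by \eqref{volume}. Choose $N\geq1$ with $\g_{\geq N}\subseteq\gr\lat$. By Lemma~\ref{finite}(b) there is an $N_1$ such that $\g_{\geq N}$ is generated in degrees at most $N_1$. As $\lat_{\leq N_1}$ has finite dimension, $[\lat_{\leq N_1},C]$ is bounded, and we may assume that it lies in $E_r$. This gives the third condition for $d\leq N_1$. For $d>N_1$ we have
$$\lat_{\leq d}=\lat_{\leq d-1}+\sum_{a+b=d,\ a,b\geq N}[\lat_{\leq a},\lat_{\leq b}],$$
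and the condition follows by induction from the Jacobi identity.
\end{proof}

For $d\in\ZZ$ define
$$F_d:=\{y\in\hg'\mid[y,E_e]\subseteq E_{e+d}\text{ for all sufficiently large }e\}.$$
Clearly $[F_d,F_{d'}]\subseteq F_{d+d'}$, so that $\GG:=\bigoplus_d\GG_d$ with $\GG_d:=F_d/F_{d-1}$ is a graded Lie algebra.

\begin{proposition}\label{filtration}
\begin{enumerate}
\item One has $F_d\cap\lat=\lat_{\leq d}$ for all $d$, and $F_d=E_d$ for $d\geq r$. Hence $\gr\lat$ is a subalgebra of $\GG$, and $\GG_e=\g_e$ for $e>r$.
\item An element of $\GG_d$ that commutes with $\GG_e$ for all large $e$ is zero.
\item There is an injective graded homomorphism $\sigma:\GG_{\geq0}\to\g_{\geq0}$ that is the identity on the part of $\gr\lat$ of non-negative degree.
\item Each $F_d$ is open and bounded, and every open subspace of $\hg'$ contains some $F_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For any $y\in\hg'$ the space $[y,C]$ is bounded, so it lies in $E_{e+d}$ for large $e$. Thus $y\in F_d$ if and only if $[y,\lat_{\leq e}]\subseteq E_{e+d}$ for all large $e$. This shows $\lat_{\leq d}\subseteq F_d$. Conversely, if $x\in\lat\cap F_d$ had degree greater than $d$, its leading term would commute with $\g_e$ for all large $e$, contrary to Lemma~\ref{cent}(a). By Lemma~\ref{bounded} we have $[\lat_{\leq e},C]\subseteq E_{e+r}$, so $C\subseteq F_r$. For $d\geq r$ it follows that $F_d=C+(F_d\cap\lat)=E_d$.

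(b) By (a), this is the definition of $F_{d-1}$.

(c) Let $d\geq0$. An element of $\GG_d$ acts on $\GG_{>r}=\g_{>r}$ by a derivation of degree $d$. By Proposition~\ref{der} this derivation is induced by a unique element of $\g_d$, which we take as its image under $\sigma$. Uniqueness shows that $\sigma$ is a homomorphism and is the identity on $\gr\lat$. It is injective by (b).

(d) Boundedness follows from (a), and so does openness for $d\geq r$. Suppose that $F_d$ is open. Choose $N>\max(r,r-d)$, and choose $N_1$ such that $\g_{\geq N}$ is generated in degrees at most $N_1$. The elements $y\in F_d$ with $[y,\lat_{\leq N_1}]\subseteq C$ form an open subspace. For such a $y$ and $N\leq e\leq N_1$ we have $[y,\lat_{\leq e}]\subseteq F_r\subseteq F_{e+d-1}$. So the class of $y$ in $\GG_d$ commutes with a generating set of $\GG_{\geq N}$, and $y\in F_{d-1}$ by (b). Hence $F_{d-1}$ is open.

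The intersection of all $F_d$ is a bounded ideal of $\hg'$, so it is zero by Lemma~\ref{cent}(b). The $F_d$ with $d\leq0$ form a descending chain of closed subspaces of the linearly compact space $F_0$. Therefore every open subspace contains one of them.
\end{proof}

\subsection{A fixed point on the flag variety}

\begin{proposition}\label{borel}
There is a $g\in G'$ with $F_0\subseteq g\hb'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{filtration}(c) the algebra $F_0/F_{-1}$ embeds into $\h$, so it is abelian. Hence $F_0/F_{-M}$ is solvable for every $M\geq1$.

Let $L$, $v$, $L_2$ be as in (PK2), for $\g'$. The completion of $\g(A')$ acts on $L$ and is a central extension of $\hg'$. We identify $\hg'_{<0}$ with its canonical lift and write $\widetilde F_0$ for the preimage of $F_0$. By Proposition~\ref{filtration}(d), for large $M$ the space $F_{-M}$ lies in $\hg'_{\leq-m}$, with $m$ as large as we wish. Since $F_0$ is bounded, $F_{-M}$ is then an ideal of $\widetilde F_0$, with solvable quotient.

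The subspace $V\subseteq L$ annihilated by $F_{-M}$ contains $v$ and is stable under $\widetilde F_0$. As $F_{-M}$ is open, $V$ has finite dimension by Lemma~\ref{finite}(c). The image of $\widetilde F_0$ in $\mathfrak{gl}(V)$ is solvable, so its exponentials generate a group with connected solvable Zariski closure $B\leq\mathrm{GL}(V)$. This group preserves $(V\otimes V)\cap L_2$. Hence it acts on the non-empty projective variety
$$\{\CC u\in\mathbb P(V)\mid u\otimes u\in L_2\}.$$
By Borel's fixed point theorem $B$ fixes a point of this variety, and (PK2) gives the claim.
\end{proof}

\subsection{Comparison of covolumes}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Replacing $\varphi$ by $g^{-1}\varphi$ does not change $\vol'\lat$. By Proposition~\ref{borel} we may therefore assume $F_0\subseteq\hb'$. We compute $\vol_{F_0}\lat$ in two ways. By \eqref{index} it equals $\vol'\lat+\dim\hb'/F_0$. By Proposition~\ref{filtration}(a) it equals
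$$\sum_{d>0}\dim(\GG_d/\gr_d\lat)-\dim\lat_{\leq0},$$
which by \eqref{volume} and Proposition~\ref{filtration}(c) is $\vol\lat-\dim\n/\sigma(\GG_{>0})$. Consequently
\begin{equation}\label{main}
\vol\lat=\vol'\lat+\dim\hb'/F_0+\dim\n/\sigma(\GG_{>0}).
\end{equation}
In particular $\vol\lat\geq\vol'\lat$. The hypotheses are symmetric in $\g$ and $\g'$, so the covolumes are equal. Now \eqref{main} yields
$$F_0=\hb',\qquad\sigma(\GG_{>0})=\n .$$

An element of $\h'\cap F_{-1}$ acts both diagonalizably and nilpotently on each $F_d/F_0$. So it acts trivially on $\hg'/\hb'$, and it is zero. We obtain injections $\h'\to\GG_0\to\h$. By symmetry $\dim\h=\dim\h'$, so both are bijective.

Let $H\in\h'$ correspond to $\rho^\vee\in\h$. Then $H$ acts on $\GG_d$ as the scalar $d$. For $d>0$ this holds because $\sigma$ is a homomorphism, and for $d\leq0$ it follows from Proposition~\ref{filtration}(b). The spaces $F_d$ are open and $\h'$-stable, exhaust $\hg'$ and have zero intersection. Hence $F_d$ is the closed span of the eigenspaces of $H$ with eigenvalue at most $d$, and the eigenspace with eigenvalue $d$ maps isomorphically onto $\GG_d$. Since $F_0=\hb'$, the eigenspaces with positive eigenvalue add up to $\n'$. The zero eigenspace is $\h'$. Thus $\sigma$ induces an isomorphism
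$$\h\oplus\n\longrightarrow\h'\oplus\n'$$
that maps $\h$ to $\h'$, $\n$ to $\n'$ and $\rho^\vee$ to $H$.

This isomorphism matches the positive roots, and it matches the simple roots, which are the weights of $\n/[\n,\n]$. Since $-a_{ij}$ is the largest $m$ for which $\alpha_j+m\alpha_i$ is a root, we get $A=A'$ after renumbering. Each $e_i$ is sent to a non-zero multiple of $e_i'$, so the isomorphism extends to a graded isomorphism $\Psi:\g\to\g'$. Moreover $F_d=\hg'_{\leq d}$ for all $d$.

By construction, $x$ and $\Psi^{-1}\varphi(x)$ have the same leading term whenever $x\in\lat$ has large degree. For arbitrary $0\neq x\in\lat$ they have the same degree by Proposition~\ref{filtration}(a). Their leading terms then have the same brackets with $\g_e$ for all large $e$, so they coincide by Lemma~\ref{cent}(a). For the original $\varphi$ we replace $\Psi$ by $g\Psi$.
\end{proof}

We record that $\Psi$ is a graded isomorphism followed by an element of $G'$. In particular, it is of the first kind.

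\begin{corollary}\label{comm}
Let $\kk$, $\kk'$ be maximal compact subalgebras of indefinite types $A$, $A'$ over $\RR$ or $\CC$. If subalgebras $\lat\leq\kk$ and $\lat'\leq\kk'$ of finite codimension are isomorphic, then $A=A'$ up to renumbering, and $\dim\kk/\lat=\dim\kk'/\lat'$.
\end{corollary}

\begin{proof}
After complexification, $\lat$ is a lattice of covolume $\dim\kk/\lat$, and likewise for $\lat'$.
\end{proof}

\begin{remark}
The corollary applies to the kernel of every finite-dimensional representation $\rho$ of $\kk$. Note that a lattice has no non-zero finite-dimensional ideal, by Lemma~\ref{cent}(b). So the decomposition $\kk\cong\ker\rho\oplus\im\rho$ stated at the end of \cite[Thm.~3.14]{HKL} cannot hold in indefinite type.
\end{remark}

\begin{example}\label{exotic}
An isomorphism of lattices need not extend. Let
$$A=\begin{pmatrix}2&-1&0\\-1&2&-2\\0&-2&2\end{pmatrix}.$$
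As $f_3$ commutes with $e_1$ and $e_2$, the elements $e_1$, $e_2+f_3$, $e_3$ satisfy the Serre relations. They define a homomorphism $\n\to\g$ that preserves leading terms and is therefore an isomorphism onto a lattice.

Suppose that it extends to an automorphism of $\hg$. Then some $h=\sum_dh_{(d)}\in\hg$, with $h_{(d)}\in\g_d$, commutes with $e_1$, $e_3$ and satisfies $[h,e_2+f_3]=e_2+f_3$. Comparing homogeneous components from the top and using Lemma~\ref{cent}(a), one finds $h_{(d)}=0$ for $d>0$ and $d=-1$, and $[h_{(-2)},e_2]=f_3$. But $\g_{-2}$ is spanned by $[f_1,f_2]$ and $[f_2,f_3]$, and contains no non-zero element commuting with $e_1$ and $e_3$.
\end{example}

\section{Isomorphisms of involutory subalgebras}

\subsection{Involutions of the second kind}

\begin{lemma}\label{normal}
Let $\theta$, $\theta'$ be standard involutions of $\g$, $\g'$, with $\theta$ of type $X$, and let $\varphi:\Fix\theta\to\Fix\theta'$ be an isomorphism. Then $\Psi$ in Theorem~\ref{thmB} can be chosen so that $\eta:=\Psi^{-1}\theta'\Psi$ is standard of type $X$ and $\h^\eta=\h^\theta$.
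\end{lemma}

\begin{proof}
For any choice of $\Psi$ as in Section~\ref{rigidity}, the involution $\eta$ is of the second kind and $\gr\Fix\eta=\gr\Fix\theta$. By \eqref{iwasawa} this gives
\begin{equation}\label{eta}
\Fix\eta+\bb=\g,\qquad\gr(\Fix\eta\cap\bb)=\h^\theta\oplus\n_X^- .
\end{equation}
Elements of $U_-$ preserve leading terms, so we are free to conjugate $\eta$ by them. By (PK1) we may assume $\eta\bb=w\bb_+$. Then $\bb\cap\eta\bb=\h\oplus\n_w$, where $\n_w$ is a sum of finitely many negative real root spaces. This finite-dimensional solvable algebra is $\eta$-stable, so it has an $\eta$-stable Cartan subalgebra \cite{BM}. That subalgebra is conjugate to $\h$ under $\exp\ad\n_w\subseteq U_-$. Hence we may also assume $\eta\h=\h$.

By \eqref{eta}, $\eta$ acts trivially on $\g/(\bb+\eta\bb)$. So $\eta$ fixes $\g_\alpha$ pointwise whenever $\alpha$ and $\eta\alpha$ are both positive. Such a root $\alpha$ is real, and $\eta$ then fixes $\g_{-\alpha}$ pointwise as well. These spaces $\g_{-\alpha}$ make up $\n_w$, whence $\Fix\eta\cap\bb=\h^\eta\oplus\n_w$. Comparison with \eqref{eta} gives $\h^\eta=\h^\theta$ and $\n_w=\n_X^-$, as required.
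\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
One direction is trivial. For the other, we may assume that $\theta$ and $\theta'$ are standard. By Lemma~\ref{normal} it suffices to show that two standard involutions $\theta$, $\eta$ of $\g$ of the same type $X$ with $\h^\theta=\h^\eta$ are conjugate.

Let $\varpi_j\in\h$ be the basis dual to the simple roots. The centre $\mathfrak z$ of $\h+\g_X$ has the basis $(\varpi_j)_{j\notin X}$. The involution $\theta$ interchanges the nilradicals of the two opposite standard parabolic subalgebras of type $X$. So it matches the simple $(\h+\g_X)$-summands of their abelianizations, and these are indexed by the $j\notin X$. Hence $\theta\varpi_j=-\varpi_{\tau(j)}$ for a permutation $\tau$ of the $j\notin X$ with $\tau^2=1$. This permutation can be read off from $\mathfrak z\cap\h^\theta$, which is spanned by the $\varpi_j-\varpi_{\tau(j)}$. It is therefore the same for $\eta$.

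Thus $t:=\eta\theta$ is trivial on $\h+\g_X$. So it is the torus element that multiplies $e_j$ by a scalar $t_j$, with $t_j=1$ for $j\in X$. From $\theta t\theta=t^{-1}$ we get $t_j=t_{\tau(j)}$ for $j\notin X$. Choose square roots $s_j$ of the $t_j$ with the same two properties. The corresponding torus element $s$ satisfies $\theta s\theta=s^{-1}$, and so $s\theta s^{-1}=s^2\theta=\eta$.
\end{proof}

\subsection{Maximal compact subalgebras}

\begin{proof}[Proof of Theorem~\ref{thmA}]
As announced in Section~\ref{inv}, we allow $\kk=\Fix\omega_\epsilon$ and $\kk'=\Fix\omega'_{\epsilon'}$ over a field $k$ of characteristic $0$. Let $\varphi:\kk\to\kk'$ be an isomorphism.

\emph{Uniqueness.} Let $\psi$ be an automorphism of $\g$ of the first kind that fixes $\kk$ pointwise. Then $(\psi-1)\g=(\psi-1)\bb$ is bounded. For $y\in\g$ and $x\in\kk$ we have $[\psi y-y,x]=(\psi-1)[y,x]$. Hence $\psi y=y$ by Lemma~\ref{cent}(b), whose proof is valid over $k$.

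\emph{Existence for $k=\CC$.} We may assume that both involutions are the Cartan--Chevalley involutions. Choose $\Psi$ and $\eta=\Psi^{-1}\omega'\Psi$ as in Lemma~\ref{normal}. Since $\h^\eta=0$, the involution $\eta$ acts on $\h$ as $-1$, so $\eta=\omega_c$ for some $c\in(\CC^\times)^n$. The only element of $\Fix\omega_c$ with leading term $e_i$ is $Y_i:=e_i-c_if_i$. Therefore $\Psi^{-1}\varphi(X_i)=Y_i$, and the $Y_i$ satisfy \eqref{berman}.

Given $i$, choose $j$ with $m:=-a_{ij}\geq1$. Under $\langle e_i,f_i\rangle$ the vector $e_j$ generates an irreducible module of dimension $m+1$. On this module $\ad Y_i$ has the eigenvalues $\sqrt{-c_i}\,(m-2l)$, $0\leq l\leq m$, and $e_j$ is a cyclic vector for it. The component of \eqref{berman} in this module reads $P_m(\ad Y_i)e_j=0$. So these eigenvalues are the roots of $P_m$, which forces $c_i=1$. Hence $\eta=\omega$, and $\Psi^{-1}\varphi$ is the identity on $\kk$. Thus $\Psi$ extends $\varphi$ and intertwines the involutions.

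\emph{Existence in general.} Since $\kk$ and $\kk'$ are finitely generated, $\epsilon$, $\epsilon'$, $\varphi$ and $\varphi^{-1}$ are defined over a finitely generated subfield $k_0\subseteq k$. Embed $k_0$ into $\CC$. By uniqueness, the extension $\Psi$ over $\CC$ commutes with $\Aut(\CC/k_0)$. It is therefore defined over $k_0$, and we extend scalars to $k$.

The statement about the Cartan matrices is contained in the proof of Theorem~\ref{thmB}.
\end{proof}

\subsection{Automorphisms}

Let now $k=\RR$, and let $K\leq\Aut\kk$ be the group of \textbf{inner automorphisms}, generated by the $\exp(t\ad X_i)$. As in \cite{HKL}, a \textbf{sign automorphism} is given by $X_i\mapsto\pm X_i$, and a \textbf{graph automorphism} by $X_i\mapsto X_{\pi(i)}$ for a permutation $\pi$ preserving $A$.

\begin{corollary}\label{aut}
Let $\kk$ be the maximal compact subalgebra of a split real Kac--Moody algebra of indefinite type.
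\begin{enumerate}
\item Every automorphism of $\kk$ is a product of an inner automorphism, a graph automorphism and a sign automorphism.
\item The class of generalized spin representations of $\kk$ does not depend on the realization of $\kk$ as a maximal compact subalgebra of indefinite type.
\item If $\det A$ is odd and $A$ has no non-trivial symmetry, as for $E_{10}$, then every automorphism of $\kk$ is inner.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thmA} and its proof, the automorphism extends to a real automorphism $\Psi$ of $\g$ that commutes with $\omega$ and maps $\bb$ to a $G$-conjugate defined over $\RR$. By the Iwasawa decomposition \cite{DGH}, the group $K$ is transitive on these conjugates. So we may assume $\Psi\bb=\bb$. Then $\Psi$ preserves $\omega\bb=\bb_+$ and $\h$, and permutes the simple root spaces, say $\Psi e_i=c_ie_{\pi(i)}$. Since $\Psi$ commutes with $\omega$, also $\Psi f_i=c_if_{\pi(i)}$. The relation $[[e_i,f_i],e_i]=2e_i$ gives $c_i^2=1$.

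(b) By Theorem~\ref{thmA}, the Berman generators of two realizations differ by an automorphism of $\kk$. Graph and sign automorphisms preserve the class of generalized spin representations \cite[Prop.~3.15]{HKL}, and an inner automorphism does not change the equivalence class of a finite-dimensional representation.

(c) By \eqref{berman}, $\exp(\pi\ad X_i)$ multiplies $X_j$ by $(-1)^{a_{ij}}$. If $A$ is invertible modulo $2$, these elements generate all sign automorphisms.
\end{proof}

\end{document}
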